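\documentclass{article}
\usepackage[scale=.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\anti}{|{-K_X}|_\QQ}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tian's criterion is sharp for del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Tian's criterion, a klt del Pezzo surface whose $\alpha$-invariant is at least $2/3$ is K-semistable. We show that this constant cannot be lowered: the $\alpha$-invariants of K-unstable klt del Pezzo surfaces are exactly the rational numbers in $(0,2/3)$. Dimension two was the last dimension in which the sharpness of the criterion was undecided.
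\end{abstract}

\section{Introduction}

This article determines which numbers occur as $\alpha$-invariants of K-unstable del Pezzo surfaces. Throughout, Fano varieties are complex and may have klt singularities, and a del Pezzo surface is a Fano variety of dimension two.

Tian proved that a Fano manifold $X$ of dimension $n$ admits a K\"ahler--Einstein metric if its $\alpha$-invariant (Definition \ref{invariants}) is greater than $\frac{n}{n+1}$ \cite{Tian}. Odaka and Sano gave the algebraic form of this criterion: a Fano variety is K-stable if $\alpha(X)>\frac{n}{n+1}$, and K-semistable if $\alpha(X)\geq\frac{n}{n+1}$ \cite{OS}. By a theorem of Birkar, $\alpha(X)$ is rational whenever it is at most $1$ \cite{Bir}. So if $X$ is K-unstable, meaning not K-semistable, then $\alpha(X)\in\QQ\cap(0,\frac{n}{n+1})$.

\begin{question}\label{main question}
Let $n\geq2$. Are there K-unstable Fano varieties of dimension $n$ with $\alpha$-invariant arbitrarily close to $\frac{n}{n+1}$? Does every rational number in $(0,\frac{n}{n+1})$ occur?
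\end{question}

The sharpness of the criterion was studied by Liu and Zhuang \cite{LZ}. For large $n$ they found Fano varieties with $\alpha=\frac{n}{n+1}$ that are not K-polystable. They also found K-unstable ones with $\alpha=\frac{n-1}{n}$, and asked whether a K-unstable Fano variety can have $\alpha$-invariant strictly between these two numbers \cite[Question 1.6]{LZ}. Weighted hypersurfaces with this property were recently constructed in every dimension $n\geq2$ \cite{large}. Further hypersurfaces were then used to answer both parts of Question \ref{main question} affirmatively for $n\geq3$ \cite[Theorem 1.2]{spectrum}. This left the case of surfaces, which we settle.

\begin{theorem}\label{main theorem}
The set of $\alpha$-invariants of K-unstable del Pezzo surfaces is $\QQ\cap(0,\frac23)$. Moreover, for every $a$ in this set and every $\varepsilon>0$ there is a K-unstable del Pezzo surface $X$ with
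$$
\alpha(X)=a,\qquad \delta(X)<\tfrac32a+\varepsilon.
$$
\end{theorem}

Together with \cite{spectrum}, this answers Question \ref{main question} in all dimensions. The second assertion shows that the inequality $\delta\geq\frac32\alpha$ for surfaces (Theorem \ref{known}) cannot be improved at any of these values of $\alpha$. Singularities are unavoidable here, since the two K-unstable smooth del Pezzo surfaces have $\alpha=\frac13$ \cite{Che}.

A different choice of one parameter in the construction gives stable surfaces.

\begin{theorem}\label{stable theorem}
Every rational number in $(\frac12,1)$ is the $\alpha$-invariant of a K-stable del Pezzo surface.
\end{theorem}

K-semistable surfaces satisfy $\alpha\geq\frac13$ \cite{FO}. Wu showed that K-polystable toric surfaces realize every rational number in $[\frac13,\frac12]$ \cite{Wu}, and a general smooth del Pezzo surface of degree one has $\alpha=1$ \cite{Che}. It follows that the numbers in $(0,1]$ that are $\alpha$-invariants of K-polystable del Pezzo surfaces are exactly the rational numbers in $[\frac13,1]$.

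Our surfaces are not given by equations. We start from an anticanonical cycle on $\PP^1\times\PP^1$ and perform toric blow-ups at its nodes, a standard operation on log Calabi--Yau surfaces \cite{GHK}. We then contract the original cycle and divide by an involution. As with Tian's equivariant $\alpha$-invariant \cite{Tian}, the symmetry keeps divisors from concentrating at one point. On the quotient, a single valuation computes the log canonical threshold of every anticanonical $\QQ$-divisor that is not log canonical (Proposition \ref{one valuation}).

\bigskip
\noindent\textbf{Organization.}
Known results are collected in \S\ref{prelim}. The blow-up is described in \S\ref{construction}, and its intersection numbers are used in \S\ref{intersection} to produce the del Pezzo surfaces (Theorem \ref{Fano}). Section \ref{invariant divisors} contains the main estimate, which compares an arbitrary valuation with the distinguished one. The invariants are evaluated in \S\ref{computation}, where Theorems \ref{main theorem} and \ref{stable theorem} are deduced.

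\section{Preliminaries}\label{prelim}

\subsection{Thresholds and K-stability}

A \textit{divisorial valuation} is a positive multiple of $\ord_E$, where $E$ is a prime divisor over the variety in question. We write $A_{X,\Delta}(w)$ for its log discrepancy with respect to a pair $(X,\Delta)$. Thus $A_{X,\Delta+D}(w)=A_{X,\Delta}(w)-w(D)$ for $\QQ$-Cartier $D$. For a Fano variety $X$, let $\anti$ be the set of effective $\QQ$-divisors $D\sim_\QQ-K_X$.

\begin{definition}\label{invariants}
Let $X$ be a Fano variety of dimension $n$, and let $E$ be a prime divisor on a normal birational model $\mu:X'\to X$. Put
$$
T(E):=\sup_{D\in\anti}\ord_E(D),\qquad
S(E):=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-\mu^*K_X-tE)\,dt.
$$
The \textit{$\alpha$-invariant} and the \textit{$\delta$-invariant} of $X$ are
$$
\alpha(X):=\inf_{D\in\anti}\lct(X;D)=\inf_E\frac{A_X(E)}{T(E)},\qquad
\delta(X):=\inf_E\frac{A_X(E)}{S(E)}.
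$$
\end{definition}

The integrand is continuous and non-increasing, and it vanishes for $t\geq T(E)$. Hence $S(E)<T(E)$.

Let $k$ be sufficiently divisible. A divisor of \textit{$k$-basis type} \cite{FO} is an element of $\anti$ of the form $\frac{1}{kN}\sum_{i=1}^N\{f_i=0\}$, where $f_1,\ldots,f_N$ is a basis of $H^0(X,-kK_X)$. By \cite[\S3]{BJ},
\begin{equation}\label{S limit}
S(E)=\lim_{k\to\infty}\max\{\ord_E(D)\mid D\text{ is of $k$-basis type}\}.
\end{equation}

\begin{theorem}\label{known}
Let $X$ be a Fano variety of dimension $n$.
\begin{enumerate}
\item[(i)] \textup{\cite{Fuj,Li}} $X$ is K-semistable if and only if $\delta(X)\geq1$. It is K-stable if $A_X(E)>S(E)$ for every prime divisor $E$ over $X$.
\item[(ii)] \textup{\cite[Theorem A]{BJ}} We have $0<\frac{n+1}{n}\alpha(X)\leq\delta(X)$.
\item[(iii)] \textup{\cite{Bir}} If $\alpha(X)\leq1$, then $\alpha(X)$ is rational.
\end{enumerate}
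\end{theorem}

\subsection{Singularities of pairs}

We use two standard tests for log canonicity \cite[Theorems 4.5 and 5.50]{KM}. The second is inversion of adjunction.

\begin{lemma}\label{lc tests}
Let $C$ be an effective $\QQ$-divisor on a smooth surface $V$, and let $o\in V$.
\begin{enumerate}
\item[(i)] If $\mult_oC\leq1$, then $(V,C)$ is log canonical at $o$.
\item[(ii)] Let $\Gamma$ be a curve that is smooth at $o$ and has no component in common with $C$. If $(C\cdot\Gamma)_o\leq1$, then $(V,\Gamma+C)$ is log canonical at $o$.
\end{enumerate}
\end{lemma}

The next lemma is \cite[Proposition 5.20]{KM} and its proof.

\begin{lemma}\label{quotient}
Let $\rho:Z\to X$ be a finite surjective morphism of normal varieties that is \'etale in codimension one. Then $X$ is klt if and only if $Z$ is. In that case, for every prime divisor $E$ over $X$, the valuation $\ord_E$ extends to a divisorial valuation $w$ of $\CC(Z)$, and every such extension satisfies $A_Z(w)=A_X(E)$.
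\end{lemma}

\section{Construction of the blow-up and the involution}\label{construction}

We now define a surface $W$ with an involution, depending on three integers $p,q,s$. We always assume
\begin{equation}\label{parameters}
p,q\geq8,\qquad 1\leq s<p+2q,\qquad \gcd(s,q)=1.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw(-1.3,-1.2)--(1.3,-1.2) node[midway,below]{$\wF$};
\draw(-1.3,1.2)--(1.3,1.2) node[midway,above]{$\wB$};
\draw(.8,-1.4)--(1.8,.2) node[midway,right]{$E_2^+$};
\draw(.8,1.4)--(1.8,-.2) node[midway,right]{$E_1^+$};
\draw(-.8,-1.4)--(-1.8,.2) node[midway,left]{$E_2^-$};
\draw(-.8,1.4)--(-1.8,-.2) node[midway,left]{$E_1^-$};
\draw(0,-2.3)node{$W$};
\draw[->](2.9,0)--(4.1,0) node[midway,above]{$\sigma$};
\draw(4.8,-1)--(8.2,-1) node[right]{$F$};
\draw(5.4,-1.42) parabola bend (6.5,1) (7.6,-1.42);
\draw(6.5,1)node[above]{$B$};
\filldraw(5.5,-1)circle(1.3pt)node[above left]{$o_-$};
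\filldraw(7.5,-1)circle(1.3pt)node[above right]{$o_+$};
\draw(6.5,-2.3)node{$Y$};
\end{tikzpicture}
\caption{The anticanonical cycles on $W$ and $Y$. The involution exchanges left and right.}\label{figure}
\end{figure}

Let $Y:=\PP^1\times\PP^1$, with affine coordinates $(x,y)$. Consider the smooth rational curves
$$
F:=\{y=0\},\qquad B:=\overline{\{y=x-x^{-1}\}},\qquad G_\pm:=\{x=\pm1\},
$$
and write $G$ for the class of $G_\pm$. Then $B\sim F+2G$, so
$$
F^2=0,\qquad B\cdot F=2,\qquad B^2=4,\qquad \Gamma:=F+B\sim-K_Y.
$$
The curves $F$ and $B$ meet transversally at the two points $o_\pm:=(\pm1,0)$. The involution
$$
\iota(x,y):=(-x,-y)
$$
preserves $F$ and $B$, exchanges $o_+$ and $o_-$, and has exactly four fixed points.

Put $z:=x-x^{-1}-y$. At each of the points $o_\pm$, the functions $z,y$ are local coordinates in which
$$
B=\{z=0\},\qquad F=\{y=0\},\qquad G_\pm=\{z+y=0\}.
$$
Let $v^\pm_{i,j}$ be the monomial valuation in these coordinates that gives $z$ weight $i$ and $y$ weight $j$. In particular, $v^\pm_{1,0}=\ord_B$ and $v^\pm_{0,1}=\ord_F$.

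The vectors $u_1:=(p+2,1)$ and $u_2:=(s,q)$ are primitive, and
$$
d:=\det(u_1,u_2)=(p+2)q-s>0.
$$
Let $\sigma:W\to Y$ be the projective birational morphism which, at both $o_+$ and $o_-$, is the toric blow-up given by subdividing the positive quadrant along $u_1$ and $u_2$. Let $E_1^\pm$ and $E_2^\pm$ be the corresponding exceptional curves, and put $E_i:=E_i^++E_i^-$. Denote by $\wF$, $\wB$, $\wG$ the proper transforms of $F$, $B$, $G_++G_-$. Then
\begin{equation}\label{pullbacks}
\begin{gathered}
\sigma^*F=\wF+E_1+qE_2,\qquad \sigma^*B=\wB+(p+2)E_1+sE_2,\\
\sigma^*(G_++G_-)=\wG+E_1+\min\{s,q\}E_2.
\end{gathered}
\end{equation}
The divisor $\Gamma_W:=\wF+\wB+E_1+E_2$ is a cycle of six curves (Figure \ref{figure}). The pair $(W,\Gamma_W)$ is locally toric, so $W$ has cyclic quotient singularities, and
\begin{equation}\label{log CY}
K_W+\Gamma_W=\sigma^*(K_Y+\Gamma)\sim0.
\end{equation}
Since $\iota^*z=-z$ and $\iota^*y=-y$, the involution lifts to $W$. The lift exchanges $E_i^+$ and $E_i^-$, and it still has exactly four fixed points.

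\section{Intersection numbers and the del Pezzo surfaces}\label{intersection}

Here we show that contracting $\wF$ and $\wB$ yields a del Pezzo surface. Set
$$
P:=\frac1p\wB+\frac1q\wF+E_1+E_2,\qquad
\Delta:=\Gamma_W-P=\Bigl(1-\frac1p\Bigr)\wB+\Bigl(1-\frac1q\Bigr)\wF.
$$
The pair $(W,\Delta)$ is klt, because it is locally toric with boundary coefficients less than $1$. By \eqref{log CY}, $-(K_W+\Delta)\sim_\QQ P$. From \eqref{pullbacks} we get two expressions for $P$:
\begin{align}
P&=\frac1q\sigma^*F+\frac1p\wB+\frac{q-1}{q}E_1,\label{P first}\\
P&=\frac1p\sigma^*(B-2F)+\Bigl(\frac1q+\frac2p\Bigr)\wF+\frac{p+2q-s}{p}E_2.\label{P second}
\end{align}

\begin{lemma}\label{P nef}
The divisor $P$ is nef and big, and $\wF,\wB$ are the only irreducible curves on which it has degree zero. Moreover,
\begin{equation}\label{squares}
P^2=\frac2d\Bigl(\frac{q-1}{q}+\frac{p+2q-s}{p}\Bigr),\qquad \wF^2=-\frac{2q}{s}.
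\end{equation}
\end{lemma}
\begin{proof}
Two adjacent toric curves meet with multiplicity equal to the inverse of the determinant of their rays. Thus $E_1^\pm\cdot E_2^\pm=1/d$ and $E_2^\pm\cdot\wF=1/s$. Since $F^2=0$, equation \eqref{P first} gives
$$
P\cdot\wF=0,\qquad P\cdot E_2^\pm=\frac{q-1}{qd}>0.
$$
Since $(B-2F)\cdot B=0$, equation \eqref{P second} gives
$$
P\cdot\wB=0,\qquad P\cdot E_1^\pm=\frac{p+2q-s}{pd}>0.
$$
The support of $P$ is $\sigma^{-1}(\Gamma)$, and $\Gamma$ is ample. So every irreducible curve not contained in this support meets it, and has positive intersection with $P$. The formula for $P^2$ follows from $P^2=P\cdot(E_1+E_2)$, and the formula for $\wF^2$ from $\sigma^*F\cdot\wF=0$.
\end{proof}

\begin{theorem}\label{Fano}
There is an $\iota$-equivariant birational morphism $\pi:W\to Z$ onto a del Pezzo surface which contracts exactly $\wF$ and $\wB$, and $K_W+\Delta=\pi^*K_Z$. The quotient map
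$$
\rho:Z\to X_{p,q,s}:=Z/\iota
$$
is \'etale in codimension one, and $X_{p,q,s}$ is a del Pezzo surface.
\end{theorem}
\begin{proof}
The divisor $P$ is nef, and $P-(K_W+\Delta)\sim_\QQ2P$ is nef and big. By the basepoint-free theorem \cite[Theorem 3.3]{KM}, a multiple of $P$ defines a birational morphism $\pi$ onto a normal projective surface $Z$, with $P\sim_\QQ\pi^*H$ for an ample $\QQ$-divisor $H$. It is equivariant because $P$ is invariant, and it contracts exactly $\wF$ and $\wB$ by Lemma \ref{P nef}. As $\pi_*\Delta=0$, we obtain $-K_Z\sim_\QQ H$ and $K_W+\Delta=\pi^*K_Z$. Hence $Z$ is klt and $-K_Z$ is ample.

The involution has finitely many fixed points on $W$, hence on $Z$. So $\rho$ is \'etale in codimension one and $K_Z=\rho^*K_{X_{p,q,s}}$. Therefore the quotient has ample anticanonical divisor, and it is klt by Lemma \ref{quotient}.
\end{proof}

From now on $X:=X_{p,q,s}$. The map
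\begin{equation}\label{bijection}
D\longmapsto D_W:=\pi^*\rho^*D
\end{equation}
is a bijection from $\anti$ to the set of $\iota$-invariant effective $\QQ$-divisors on $W$ that are $\QQ$-linearly equivalent to $P$. Its inverse is $\frac12\rho_*\pi_*$.

Let $\Phi$ be the image of $\wF$ in $W/\iota$. It is a prime divisor over $X$. The map $W\to W/\iota$ is \'etale in codimension one, so $\ord_{\wF}$ extends $\ord_\Phi$. Pulling back along this map multiplies all volumes by two. Consequently,
\begin{equation}\label{Phi}
A_X(\Phi)=\frac1q,\qquad \ord_\Phi(D)=\ord_{\wF}(D_W),\qquad
S(\Phi)=\frac{1}{P^2}\int_0^\infty\vol(P-t\wF)\,dt.
\end{equation}
We also record that
\begin{equation}\label{pushforward}
\sigma_*P=\frac1pB+\frac1qF\sim_\QQ t_1F+\frac2pG,\qquad\text{where }t_1:=\frac1p+\frac1q.
\end{equation}

\section{Invariant divisors}\label{invariant divisors}

The aim of this section is to bound every valuation on $X$ in terms of $\Phi$. We begin with an estimate on $Y$. The factor $\frac12$ in it comes from the involution.

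\begin{lemma}\label{estimate on Y}
Let $R$ be an $\iota$-invariant effective $\QQ$-divisor on $Y$ whose support does not contain $F$, and suppose that $R\cdot\Gamma\leq1$. Then every divisorial valuation $w$ of $\CC(Y)$ satisfies
$$
w(R)\leq\frac12(R\cdot F)\,w(B)+A_{Y,\Gamma}(w).
$$
\end{lemma}
\begin{proof}
Put $m:=\frac12(R\cdot F)$. By invariance, the local intersection numbers $(R\cdot F)_{o_+}$ and $(R\cdot F)_{o_-}$ are equal, so both are at most $m$. Choose $k>0$ with $kR$ integral, and let $f(z,y)$ be a local equation of $kR$ at $o_\pm$. Then $f(z,0)$ vanishes to order at most $km$, so $f$ contains a monomial $z^e$ with $e\leq km$. Hence
\begin{equation}\label{monomial bound}
v^\pm_{i,j}(R)\leq mi=m\,v^\pm_{i,j}(B)\qquad\text{for all }i,j\geq0.
\end{equation}

Write $R=\beta B+C$, where the support of $C$ contains neither $B$ nor $F$. By repeatedly blowing up nodes of the reduced total transform of $\Gamma$, we obtain $\tau:V\to Y$ such that the proper transform $C_V$ of $C$ avoids the nodes of $\Gamma_V:=(\tau^*\Gamma)_{\mathrm{red}}$. To see that this process ends, take a branch of $C$ through a node, and let $b_1,b_2$ be its intersection numbers with the two branches of the boundary. After the blow-up it passes through a node only if $b_1\neq b_2$. In that case the two numbers become $|b_1-b_2|$ and $\min\{b_1,b_2\}$, so their sum has decreased.

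The surface $V$ is smooth, and $K_V+\Gamma_V=\tau^*(K_Y+\Gamma)$. Every component of $\Gamma_V$ defines one of the valuations $v^\pm_{i,j}$. Therefore \eqref{monomial bound} gives
\begin{equation}\label{divisor bound}
\tau^*R\leq m\,\tau^*B+C_V.
\end{equation}

We claim that $(V,\Gamma_V+C_V)$ is log canonical. This is clear at the nodes of $\Gamma_V$, which $C_V$ avoids. At the other points of $\Gamma_V$ it follows from Lemma \ref{lc tests}(ii), because
$$
C_V\cdot\Gamma_V\leq C_V\cdot\tau^*\Gamma=C\cdot\Gamma\leq R\cdot\Gamma\leq1.
$$
Away from $\Gamma_V$ the map $\tau$ is an isomorphism. Since $\Gamma$ is very ample, $\mult_oC\leq C\cdot\Gamma\leq1$ for every $o\in Y$, and Lemma \ref{lc tests}(i) applies. This proves the claim.

Thus $w(C_V)\leq A_{V,\Gamma_V}(w)=A_{Y,\Gamma}(w)$. Applying $w$ to \eqref{divisor bound} finishes the proof.
\end{proof}

\begin{proposition}\label{one valuation}
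For every prime divisor $E$ over $X$ there is a number $\theta_E\in[0,1]$ such that
\begin{equation}\label{main estimate}
\frac{\ord_E(D)}{A_X(E)}\leq(1-\theta_E)+\theta_E\,\frac{\ord_\Phi(D)}{A_X(\Phi)}\qquad\text{for all }D\in\anti.
\end{equation}
\end{proposition}
\begin{proof}
Extend $\ord_E$ to a divisorial valuation $w$ of $\CC(Z)=\CC(Y)$. By Lemma \ref{quotient}, Theorem \ref{Fano} and \eqref{log CY},
\begin{equation}\label{discrepancy}
A_X(E)=A_{W,\Delta}(w)=A_{Y,\Gamma}(w)+w(P).
\end{equation}
We have $A_{Y,\Gamma}(w)\geq0$, and $w(P)\geq\frac1qw(F)$ by \eqref{P first}. Hence
$$
\theta_E:=\frac{w(F)}{qA_X(E)}\in[0,1].
$$

Let $D\in\anti$ and $\nu:=\ord_\Phi(D)$. Write $\sigma_*D_W=\nu F+R$. Then $R$ is effective and invariant, and its support does not contain $F$. By \eqref{pushforward} and \eqref{parameters},
$$
R\cdot F=\frac2p,\qquad R\cdot\Gamma\leq\sigma_*P\cdot\Gamma=\frac6p+\frac2q\leq1.
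$$
So Lemma \ref{estimate on Y} gives $w(R-\frac1pB)\leq A_{Y,\Gamma}(w)$.

The divisor $D_W-P$ is $\QQ$-linearly trivial, so it is the pullback of its pushforward to $Y$. That is,
$$
D_W=P+\Bigl(\nu-\frac1q\Bigr)\sigma^*F+\sigma^*\Bigl(R-\frac1pB\Bigr).
$$
Applying $w$ and using \eqref{discrepancy}, we find
$$
\ord_E(D)\leq A_X(E)+\Bigl(\nu-\frac1q\Bigr)w(F)=A_X(E)\bigl(1-\theta_E+\theta_E\,q\nu\bigr).
$$
Since $A_X(\Phi)=1/q$, this is \eqref{main estimate}.
\end{proof}

\section{The computation of \texorpdfstring{$\alpha$- and $\delta$}{alpha- and delta}-invariants}\label{computation}

It remains to evaluate $T(\Phi)$ and $S(\Phi)$. The first depends only on $p$ and $q$, while the second also depends on $s$.

\begin{proposition}\label{alpha}
We have $T(\Phi)=t_1$ and
$$
\alpha(X)=\frac{p}{p+q}.
$$
If $qS(\Phi)\geq1$, then $\delta(X)=1/(qS(\Phi))$. If $qS(\Phi)<1$, then $X$ is K-stable.
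\end{proposition}
\begin{proof}
The class $G$ is nef and $F\cdot G=1$. So for $D\in\anti$, equation \eqref{pushforward} gives $\ord_\Phi(D)\leq\sigma_*D_W\cdot G=t_1$. On the other hand, $F+G_++G_-\sim B$, and by \eqref{pullbacks},
\begin{equation}\label{extremal}
P+\frac1p\sigma^*(F+G_++G_--B)=t_1\wF+N,\qquad
N:=\frac1p\wG+\frac{p+\min\{q,2q-s\}}{p}E_2.
\end{equation}
This divisor is invariant, and it is effective because $s<p+2q$. By \eqref{bijection} it comes from an element of $\anti$. Hence $T(\Phi)=t_1$.

Since $qt_1>1$, Proposition \ref{one valuation} gives $T(E)/A_X(E)\leq qt_1$ for every $E$, with equality for $E=\Phi$. Thus $\alpha(X)=1/(qt_1)=p/(p+q)$.

Next, apply \eqref{main estimate} to a divisor of $k$-basis type that maximizes $\ord_E$, and let $k\to\infty$. By \eqref{S limit},
$$
\frac{S(E)}{A_X(E)}\leq1-\theta_E+\theta_E\,qS(\Phi).
$$
If $qS(\Phi)\geq1$, the right side is at most $qS(\Phi)=S(\Phi)/A_X(\Phi)$, which gives the formula for $\delta(X)$.

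Suppose that $qS(\Phi)<1$. If $\theta_E>0$, the right side is less than $1$. If $\theta_E=0$, then \eqref{main estimate} gives $T(E)\leq A_X(E)$, and $S(E)<T(E)$. In both cases $S(E)<A_X(E)$, so $X$ is K-stable by Theorem \ref{known}(i).
\end{proof}

For the following choice of $s$, Tian's criterion is necessary as well as sufficient.

\begin{theorem}\label{unstable family}
Let $p,q\geq8$ with $\gcd(p+1,q)=1$, and let $X=X_{p,q,p+q+1}$. Then $\alpha(X)=p/(p+q)$, and $X$ is K-unstable if and only if $\alpha(X)<\frac23$. In that case
$$
\delta(X)=\frac{3}{2+\dfrac qp+\dfrac{q}{p+1}}.
$$
\end{theorem}
\begin{proof}
The value $s=p+q+1$ satisfies \eqref{parameters}, and $d=(p+1)(q-1)$. Put
$$
t_0:=\frac{1}{p+1}+\frac1q<t_1.
$$
Then $s=q(p+1)t_0$, and \eqref{squares} becomes
\begin{equation}\label{special squares}
P^2=\frac{2t_1}{p+1},\qquad \wF^2=-\frac{2}{(p+1)t_0}.
\end{equation}
Let $P_0:=P-t_0\wF$. By \eqref{pullbacks},
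$$
P_0=\frac{1}{p+1}\sigma^*(B-F)+\frac{1}{p(p+1)}\wB.
$$
Here $B-F\sim2G$ is nef, so $P_0$ is non-negative on every irreducible curve other than $\wB$. Also $P_0\cdot\wB=0$, because $P\cdot\wB=0$ and $\wF$ is disjoint from $\wB$. Hence $P_0$ is nef, and so is $P-t\wF$ for $0\leq t\leq t_0$. In this range,
$$
\vol(P-t\wF)=P^2+t^2\wF^2=\frac{2}{p+1}\Bigl(t_1-\frac{t^2}{t_0}\Bigr).
$$
In particular, $P_0^2=\frac{2}{p+1}(t_1-t_0)>0$.

By \eqref{extremal} we have $P-t_1\wF\sim_\QQ N$, so \eqref{special squares} gives
$$
P_0\cdot N=P^2+t_0t_1\wF^2=0.
$$
As $P_0$ is nef, it is orthogonal to each component of $N$. By the Hodge index theorem these components have negative definite intersection matrix. So for $t_0\leq t\leq t_1$,
$$
P-t\wF\equiv\frac{t_1-t}{t_1-t_0}P_0+\frac{t-t_0}{t_1-t_0}N
$$
is the Zariski decomposition, and
$$
\vol(P-t\wF)=\frac{2}{p+1}\cdot\frac{(t_1-t)^2}{t_1-t_0}.
$$
Integrating, we obtain from \eqref{Phi}
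$$
S(\Phi)=\frac{1}{t_1}\Bigl(t_0t_1-\frac{t_0^2}{3}+\frac{(t_1-t_0)^2}{3}\Bigr)=\frac{t_0+t_1}{3},
\qquad
qS(\Phi)=\frac13\Bigl(2+\frac qp+\frac{q}{p+1}\Bigr).
$$

If $\alpha(X)<\frac23$, then $p+1\leq2q$. Thus $\frac qp>\frac{q}{p+1}\geq\frac12$, and $qS(\Phi)>1$. If $\alpha(X)\geq\frac23$, then $p\geq2q$, and $qS(\Phi)<1$. The theorem now follows from Proposition \ref{alpha} and Theorem \ref{known}(i).
\end{proof}

For example, $p=2q-2$ gives K-unstable surfaces with $\alpha=\frac{2q-2}{3q-2}$ for all $q\geq8$, and these values tend to $\frac23$.

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Theorem \ref{known}, a K-unstable del Pezzo surface has $\alpha\in\QQ\cap(0,\frac23)$. Conversely, let $a$ belong to this set, and write $a=\frac{b}{b+c}$ with positive integers $b,c$. For an integer $m\geq8$ put
\begin{equation}\label{scaling}
p:=mbc,\qquad q:=mc^2.
\end{equation}
Every prime factor of $q$ divides $p$, so $\gcd(p+1,q)=1$. By Theorem \ref{unstable family}, the surface $X_{p,q,p+q+1}$ is K-unstable and has $\alpha$-invariant $p/(p+q)=a$. As $m\to\infty$, its $\delta$-invariant tends to $3/(2+2c/b)=\frac32a$.
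\end{proof}

\begin{proof}[Proof of Theorem \ref{stable theorem}]
Let $a=\frac{b}{b+c}\in(\frac12,1)$, choose $p,q$ as in \eqref{scaling}, and take $s=1$. By Proposition \ref{alpha}, the surface $X=X_{p,q,1}$ has $\alpha(X)=a=1/(qt_1)$. Equation \eqref{squares} reads
$$
P^2=\frac{2(2q-1)t_1}{pq+2q-1}.
$$
Volume does not decrease under pushforward by $\sigma$. So by \eqref{pushforward}, for $0\leq t\leq t_1$,
$$
\vol(P-t\wF)\leq\vol\Bigl((t_1-t)F+\frac2pG\Bigr)=\frac4p(t_1-t).
$$
Therefore
$$
qS(\Phi)\leq\frac{2qt_1^2}{pP^2}=\frac1a\Bigl(\frac{q}{2q-1}+\frac1p\Bigr).
$$
As $m\to\infty$, the right side tends to $\frac{1}{2a}<1$. Hence $X$ is K-stable for large $m$, by Proposition \ref{alpha}.
\end{proof}

\end{document}
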